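\documentclass[10pt,twocolumn,amsmath,amssymb,aps,prl]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}
\title{Unbounded Thermo-Particle Figure of Merit and Vanishing Lorenz Number\\ at a Pair Resonance in Unitary Fermi Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study particle and heat transport between two normal-state unitary Fermi gases joined by a structureless point contact. We prove that the contact binds a pair at a tunneling amplitude too weak to bind one atom, and that no larger cluster binds earlier. Near this threshold the pair forms a narrow resonance. We obtain the transport coefficients in terms of the exact pair spectral function, by an expansion that is controlled when the temperature $T$ is small compared with the energy scale $\Lambda$ of the contact. The figure of merit is unbounded. It grows as $\ln(\Lambda/T)$ for the standard tunneling Hamiltonian, where the ideal gas has a bounded figure of merit, and faster than $\Lambda/T$ for a pinhole in a wall. The Lorenz number tends to zero while the Seebeck coefficient stays finite. The effect does not require proximity to the superfluid transition.
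\end{abstract}
\maketitle

\textit{Introduction.}---A junction that couples particle and heat currents is a heat engine. In linear response its best efficiency is fixed by the figure of merit $ZT=\alpha^2/L$, where $\alpha$ is the Seebeck coefficient and $L$ the Lorenz number, and the Carnot limit corresponds to $ZT\to\infty$ \cite{Benenti}. Cold atoms make it possible to study such engines without lattice phonons and with a tunable interaction \cite{Krinner,Brantut}. For a unitary Fermi gas flowing through a quantum point contact (QPC), Husmann \textit{et al.} measured $\alpha$ of order one, $L$ an order of magnitude below the Wiedemann-Franz value, and $ZT=14(8)$ \cite{Husmann}. A later experiment found the violation to be strongest near unitarity \cite{Mohan}.

On the theoretical side, superfluid junctions have been treated in mean-field theory \cite{Sekera,Pershoguba,Bertolusso}, and pair tunneling in the normal state has been evaluated with an ansatz for the molecular limit \cite{Tajima}. The closest work to ours is that of Han, Liu and Hu \cite{Han}. Using the Nozi\`eres--Schmitt-Rink approximation, they found numerically that preformed pairs raise $ZT$ by about two orders of magnitude over its weak-coupling value and strongly reduce $L$. Their effect is largest for a transparent contact just above the transition temperature. The approximation has no small parameter at unitarity, and it leaves open how large $ZT$ can be.

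In this Letter we show that pairing makes $ZT$ arbitrarily large, and we find its growth law. First, the tunneling Hamiltonian has a threshold $t_*$ at which a pair binds to the contact, while single atoms are still almost totally reflected. Second, near $t_*$ we express $ZT$ through the exact pair spectral function and find $ZT\propto\ln(\Lambda/T)$ at any fixed degeneracy in the normal phase. For a pinhole in a wall the growth becomes $(\Lambda/T)^p$ with $1<p\le3/2$. Finally, $L\to0$ at finite $\alpha$. The existence of the threshold and the bounds on the scaling dimension that fixes $p$ are proved in the Appendices. The many-body transport formulas are the leading terms of a low-energy expansion. They are not mathematical theorems, and their two assumptions are stated below.

Several ingredients are known. A narrow transmission line gives a large $ZT$ \cite{Mahan,Humphrey}, because its particle and thermal conductances are of first and second order in the width \cite{Murphy}. Pair tunneling and its thermoelectric response have been studied for molecules with a built-in negative charging energy and noninteracting leads \cite{Koch,Andergassen,Wysokinski}. Point impurities in the unitary gas have been analyzed by field theory in Ref.~\cite{RavivMoshe}. In our problem no level is put in by hand. The resonant interaction of the reservoirs creates the level and also determines how its width scales.

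\textit{Model and method.}---We set $\hbar=k_B=1$ and regularize the tunneling Hamiltonian of Ref.~\cite{Han} on a cubic lattice of spacing $b$:
\bea
H&=&\sum_{xy\sigma}h_{xy}c^\dagger_{x\sigma}c_{y\sigma}-U\sum_x n_{x\up}n_{x\dn},\nonumber\\
h&=&h_0\oplus h_0-t\big(|L0\rangle\langle R0|+{\rm h.c.}\big).
\label{eq:H}
\eea
The sites $x$ run over both reservoirs $j=L,R$. Each has the nearest-neighbor kinetic energy $h_0$, with dispersion $\epsilon_{\bf k}\simeq k^2/2m$. Unitarity means that $1/U$ is the Brillouin-zone average of $1/2\epsilon_{\bf k}$. A single bond of strength $t>0$ joins the reservoirs, and the energy scale of the contact is $\Lambda\sim1/mb^2$.

We consider two geometries. In the \emph{bulk contact} each reservoir is a full lattice. This is the standard model, and unlike Ref.~\cite{Han} we keep all momentum integrals three-dimensional. In the \emph{pinhole}, $h_0$ is restricted to a half lattice and site $0$ lies on its surface.

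The particle and heat currents define the transport coefficients,
\be
I_N=G(\Delta\mu+\alpha\Delta T),\quad I_Q=T\alpha I_N+G_T\Delta T,
\ee
and $L=G_T/TG$. We take $T/\Lambda\to0$ at fixed $\mu/T$. The reservoirs then remain in the same strongly correlated state while the contact shrinks compared with the thermal wavelength.

Let $\mathcal G(E)=\langle0|(h_0-E-i0)^{-1}|0\rangle$. A single atom is transmitted with probability
\be
\mathcal T_1(E)=\frac{4t^2({\rm Im}\,\mathcal G)^2}{|1-t^2\mathcal G^2|^2},
\label{eq:T1}
\ee
and it binds to the contact for $t>t_c=1/\mathcal G(0)$. At fixed $t<t_c$, $\mathcal T_1$ is of order $E/\Lambda$ for the bulk contact and $(E/\Lambda)^3$ for the pinhole.

\textit{The pair resonance.}---Let $E_2(t)\le0$ be the lowest energy of two atoms with opposite spins. Two exact statements hold in both geometries.

(a) There is a threshold $t_*$ with
\be
0<t_*<t_c
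\label{eq:threshold}
\ee
such that $E_2=0$ for $t\le t_*$ and $E_2<0$ for $t>t_*$ (Appendix A).

(b) For every number $N$ of atoms (Appendix B),
\be
H\ge\tfrac12NE_2(t).
\label{eq:cluster}
\ee

The pair is therefore the first object that the contact can hold. Statement (b) is needed at finite density, where a deeper cluster would otherwise occupy the contact and remove the resonance.

We now examine the pair at threshold. At hyperradius $R=(r_1^2+r_2^2)^{1/2}\gg b$ the reservoirs are scale invariant. The wave function separates into channels $R^{-2}F(R)Y$, with $Y$ a function of the hyperangles, and \cite{Werner,Nishida}
\be
F''+F'/R-s^2F/R^2+k^2F=0,\qquad k^2=2mE.
\label{eq:radial}
\ee
In the lowest channel both atoms are in the same reservoir and $Y$ has no nodes. Its exponent is $s=\Delta_\phi-1$, where $\Delta_\phi$ is the scaling dimension of the pair operator $\phi$ at the contact. For the bulk contact the regular zero-energy solution is $1/|{\bf r}_1-{\bf r}_2|$, so $\Delta_\phi=2$. For the pinhole, Appendix C gives
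\be
3<\Delta_\phi<3.62.
\label{eq:wall}
\ee

At $E=0$ the solution is a combination of $R^{s}$ and $R^{-s}$, and the coefficient of $R^s$ passes through zero at $t_*$. All hopping matrix elements of $H$ in the two-atom sector are negative, so the threshold solution is positive. It is thus even under $L\leftrightarrow R$ and has a nonzero tail $R^{-s}$ in the lowest channel. Its norm $\int F^2R\,dR$ converges for the pinhole and grows only logarithmically for the bulk contact.

For the bulk contact the line shape follows by matching. Iterating Eq.~(\ref{eq:radial}) with $s=1$ gives, for $b\ll R\ll1/k$,
\be
F\simeq\frac1R+R\Big[c(t)-\frac{k^2}{2}\ln\frac Rb+O(k^2)\Big],
\ee
where $c(t)\propto t_*-t$. We compare this with $J_1(kR)\cos\delta-Y_1(kR)\sin\delta$, using $J_1(y)\simeq y/2$ and $-Y_1(y)\simeq2/\pi y-(y/\pi)(\ln y+{\rm const})$. The result is
\be
\pi\cot\delta=E_1/E-\ln(\Lambda/E),\qquad E_1=2c(t)/m,
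\label{eq:phase}
\ee
where a constant has been absorbed in $\Lambda$. The odd channel is not resonant, so the pair transmission is $\mathcal T_2=\sin^2\delta$. For $E\sim T$ and
\be
\ell\equiv\ln(\Lambda/T)\gg1
\ee
it takes the form
\be
\mathcal T_2(E)\simeq\frac{(\pi E/\ell)^2}{(E-E_r)^2+(\pi E/\ell)^2},\qquad E_r\simeq\frac{E_1}{\ell}.
\label{eq:T2}
\ee
The contact is perfectly transparent to pairs in a narrow window, although $\mathcal T_1\to0$. The same logarithmic narrowing is familiar from $p$-wave resonances in two dimensions \cite{Moroz}.

To treat finite density we make two assumptions. (i) No second, accidental few-body threshold coincides with $t_*$. By Eq.~(\ref{eq:cluster}) no other cluster is bound there, so the contact is either empty or holds one pair. (ii) The reservoirs are in normal-phase equilibrium, with local correlation functions that decay fast enough in time for the golden-rule integrals below to converge. The low-energy Hamiltonian is then
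\be
H_{\rm eff}=K_L+K_R+\Omega\,d^\dagger d+v\sum_j\big(d^\dagger\phi_j+{\rm h.c.}\big),
\label{eq:Heff}
\ee
with $d^2=0$. Here $K_j=H_j-\mu N_j$ describes the fully interacting reservoir, and $d^\dagger$ creates the bound pair. Its energy $\Omega$ is measured from $2\mu$, includes the shift caused by the medium, and is tuned by $t_*-t$. We hold $\Omega/T\neq0$ fixed.

Each reservoir enters through
\be
\Gamma(\omega)=v^2\int dt'\,e^{i\omega t'}\big\langle[\phi(t'),\phi^\dagger(0)]\big\rangle .
\ee
An operator of dimension $D$ localized at the contact produces rates of order $T(T/\Lambda)^{D-2}$. For the pinhole this gives $\Gamma/T\propto(T/\Lambda)^{\Delta_\phi-2}$.

For the bulk contact the coupling is marginal, and its value at the scale $T$ follows from Eq.~(\ref{eq:T2}). Take $\phi=mUc_{0\dn}c_{0\up}$. Its vacuum spectral function at momentum $q$ is $4m/\sqrt{mE-q^2/4}$, which integrates over ${\bf q}$ to $4m^2E/\pi$. Hence
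\be
\rho(\omega)=\frac1{8m^2}\int dt'\,e^{i\omega t'}\big\langle[\phi(t'),\phi^\dagger(0)]\big\rangle
\ee
reduces in vacuum to the pair energy $E=\omega+2\mu$ for $E>0$. The half width of the vacuum line is $\Gamma$, and comparison with Eq.~(\ref{eq:T2}) gives $v^2=\pi/8m^2\ell$. The medium acts only at energies of order $T$ and changes $\ell$ by $O(1)$. Therefore
\be
\Gamma(\omega)=\frac{\pi}{\ell}\,\rho(\omega)\,[1+O(1/\ell)],
\label{eq:Gamma}
\ee
where $\rho/T$ is a universal function of $\omega/T$ and $\mu/T$. In both geometries $\Gamma/T\to0$. This is our small parameter, and we expand in neither $U$ nor $t$.

The leading operators omitted from Eq.~(\ref{eq:Heff}) are $\psi^\dagger_j\psi_{j'}$, $d^\dagger d\,\psi_j^\dagger\psi_{j'}$ and $d^\dagger\psi_L\psi_R$, where $\psi$ is the atom field. They have $D=3$ for the bulk contact. They have $D=5$ for the pinhole, where each $\psi$ is replaced by its normal derivative. Direct pair tunneling $\phi^\dagger_L\phi_R$ has the larger dimension $2\Delta_\phi$. The omitted terms thus add to $G$ and $G_T/T$ a leak of order
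\be
T/\Lambda\ \ \text{(bulk contact)},\qquad(T/\Lambda)^3\ \ \text{(pinhole)},
\label{eq:leak}
\ee
up to powers of $\ell$ in the first case.

\textit{Unbounded figure of merit.}---We calculate the currents by the sequential and cotunneling expansion used for two-level heat conductors \cite{Segal,Ruokola}. By the fluctuation-dissipation theorem, reservoir $j$ fills the level at the rate $\Gamma n_j$ and empties it at the rate $\Gamma(1+n_j)$, both taken at $\omega=\Omega$. Here $n_j$ is the Bose function with temperature $T_j$ and chemical potential $2\mu_j$. This is exact for interacting reservoirs at order $v^2$.

To first order in the biases, the stationary occupation is $(n_L+n_R)/2(1+n_L+n_R)$, and the pair current is
\be
J=\frac{\Gamma(\Omega)}{2}\,\frac{n_L-n_R}{1+n_L+n_R}.
\ee
With $n=1/(e^{\omega/T}-1)$ we have
\be
n_L-n_R=\frac{n(1+n)}{T}\Big(2\Delta\mu+\frac{\omega}{T}\Delta T\Big).
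\label{eq:dn}
\ee
Since $I_N=2J$ and $I_Q=\Omega J$,
\be
G=\frac{\Gamma(\Omega)}{T\sinh(\Omega/T)},\qquad\alpha=\frac{\Omega}{2T}.
\label{eq:G}
\ee

The thermal conductance vanishes at this order. To find it, define $I_X=I_Q-\Omega I_N/2$, which equals $G_T\Delta T$ when $I_N=0$. A sequential jump contributes nothing to $I_X$, so $I_X$ starts at order $v^4$. We may therefore evaluate it at the bias $2\Delta\mu=-\Omega\Delta T/T$, where the current of order $v^2$ vanishes. At this bias the level is in equilibrium with each reservoir separately.

Terms with all four vertices in one reservoir are the same as for a level coupled to that reservoir alone, and they carry no steady current. Terms with an odd number of vertices in a reservoir vanish by number conservation. Only terms with two vertices on each side remain. The reservoirs are independent, so these terms contain only two-point functions, and no Gaussian approximation for the pair field is needed.

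The remaining terms transfer a pair of energy $\omega$ through a virtual state. The amplitude is $v^2/(\omega-\Omega)$ if the level is empty and $v^2/(\Omega-\omega)$ if it is full, so the rate does not depend on the occupation. Using $n_L(1+n_R)-n_R(1+n_L)=n_L-n_R$, we find
\be
I_X=\int\frac{d\omega}{2\pi}\,(\omega-\Omega)\,\frac{\Gamma^2(\omega)}{(\omega-\Omega)^2}\,(n_L-n_R).
\ee
At the chosen bias Eq.~(\ref{eq:dn}) gives $n_L-n_R=n(1+n)(\omega-\Omega)\Delta T/T^2$. The denominator cancels, and
\be
G_T=\frac{1}{8\pi T^2}\int d\omega\,\frac{\Gamma^2(\omega)}{\sinh^2(\omega/2T)}.
\label{eq:GT}
\ee

For the bulk contact the leak (\ref{eq:leak}) is negligible compared with $1/\ell^2$. Equations (\ref{eq:Gamma}), (\ref{eq:G}) and (\ref{eq:GT}) then give our main result,
\be
ZT=\frac{2\,\Omega^2\rho(\Omega)}{\sinh(\Omega/T)\;\mathcal I}\,\ln\frac{\Lambda}{T}+O(1),
\label{eq:ZT}
\ee
\be
\mathcal I=\int d\omega\,\frac{\rho^2(\omega)}{\sinh^2(\omega/2T)}.
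\ee
The coefficient of the logarithm depends only on $\Omega/T$ and $\mu/T$. It is positive wherever $\rho(\Omega)\neq0$, since $\rho(\Omega)$ has the sign of $\Omega$. The figure of merit therefore diverges at every degeneracy in the normal phase.

The ideal gas cannot do this at any $t$. For $E\ll\Lambda$ one has $\mathcal G\simeq1/t_c+i\,{\rm const}\sqrt E$, and Eq.~(\ref{eq:T1}) gives $\mathcal T_1\propto E/(E+E_t)$ with $0\le E_t\le\infty$. At fixed $\mu/T$, the normalized energy distributions of the transmitted atoms form a compact family. Each has a finite mean and a nonzero variance, so $ZT$ is bounded uniformly in $t$ and $\Lambda$.

\textit{Dependence on the tunneling amplitude and geometry.}---At small fugacity $z=e^{\mu/T}$ the dependence on $t$ is explicit. We set $\rho=E$, so that $\mathcal I=8z^2T^3$, and define $x=E_r/T\propto t_*-t$. For $x>0$ of order one and $T/\Lambda\ll z/\ell^2$,
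\bea
G&=&\frac{2\pi z^2}{\ell}\,xe^{-x},\qquad G_T=\frac{\pi z^2T}{\ell^2},\nonumber\\
ZT&=&\frac{\ell}{2}\,xe^{-x}\,(x-2\ln z)^2 .
\label{eq:dilute}
\eea
These formulas can be checked without Eq.~(\ref{eq:Heff}). At order $z^2$ the pair channel carries the flux $z^2e^{-E/T}\mathcal T_2\,dE/2\pi$, with $\mathcal T_2$ from Eq.~(\ref{eq:T2}). Integrating over the peak gives $G=(4/2\pi T)(\pi^2E_r/\ell)z^2e^{-x}$. The second moment about $E_r$ gives $G_T=(z^2/2\pi T^2)\int_0^\infty(\pi E/\ell)^2e^{-E/T}dE$. Both agree with Eq.~(\ref{eq:dilute}).

The enhancement thus occupies a window $|t-t_*|/t_*\sim\ell T/\Lambda$, in which single atoms are almost entirely reflected. It differs in this respect from the trend found in Ref.~\cite{Han}, where weak contacts approach Fermi-liquid behavior.

The pinhole gives a much faster growth. Equations (\ref{eq:G}), (\ref{eq:GT}) and (\ref{eq:leak}) yield
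\bea
G&\propto&(T/\Lambda)^{\Delta_\phi-2},\nonumber\\
G_T/T&=&a_1(T/\Lambda)^{2\Delta_\phi-4}+a_2(T/\Lambda)^3,
\eea
with positive coefficients $a_{1,2}$. The leak is negligible in $G$, so $\alpha=\Omega/2T$ still holds. Hence
\be
ZT\propto(\Lambda/T)^p,\qquad p=\min(\Delta_\phi-2,\;5-\Delta_\phi),
\label{eq:power}
\ee
and Eq.~(\ref{eq:wall}) implies $1<p\le3/2$. In this geometry the ideal gas also has a narrow resonance, near $t_c$. Its relative width is of order $(T/\Lambda)^{1/2}$, which gives only $ZT\propto(\Lambda/T)^{1/2}$. In both geometries, therefore, the unitary gas outperforms the ideal gas by an unbounded factor.

\textit{Breakdown of the Wiedemann-Franz law.}---For the bulk contact the Lorenz number is
\be
L=\frac{\sinh(\Omega/T)\;\mathcal I}{8T^2\rho(\Omega)}\;\frac1{\ln(\Lambda/T)},
\ee
and for the pinhole $L\propto(T/\Lambda)^p$. At small fugacity the first expression becomes $L=e^x/2\ell x$. Its minimum, $e/2\ell$, is reached at $E_r=T$ and is independent of the density.

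The ratio of $L$ to the Wiedemann-Franz value $\pi^2/3$ thus tends to zero, while $\alpha$ remains finite. A large $ZT$ needs both properties. Extra conductance from pairs at $\omega=0$ would lower $L$, but such pairs carry no heat and would lower $\alpha$ as well. At the resonance every pair carries the same nonzero heat $\Omega$, so stopping the particle current also stops the heat current at leading order.

\textit{Concluding remarks.}---A point contact between unitary Fermi gases has a pair resonance at which $ZT$ is unbounded and $L$ vanishes, with the growth laws (\ref{eq:ZT}) and (\ref{eq:power}). The price is a small conductance, so we do not claim Carnot efficiency at finite power. The theory requires a contact much smaller than the thermal wavelength and reservoirs in the normal state. It is not a quantitative account of Ref.~\cite{Husmann}, where the regions next to the QPC can be superfluid. It does show that a vanishing Lorenz number and a finite Seebeck coefficient can coexist without superfluidity. By Eq.~(\ref{eq:G}), sweeping the contact through the resonance also measures the local spectral function of the preformed pairs.

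\textit{Appendix A: The pair threshold.}---The energy $E_2(t)$ is even and concave in $t$, and the continuum implies $E_2\le0$. It is therefore enough to show that $E_2=0$ for small $t$ and that $E_2<0$ for some $t<t_c$.

Let $H^{(0)}$ be the two-atom Hamiltonian on one full lattice, and let $\int_{\bf p}$ denote the Brillouin-zone average. The zero-energy $T$ matrix at total momentum ${\bf Q}$ has magnitude $1/[\Pi(0)-\Pi({\bf Q})]$, where $\Pi({\bf Q})=\int_{\bf p}(\epsilon_{\bf p}+\epsilon_{{\bf Q}-{\bf p}})^{-1}$. The Fourier coefficients of $\Pi$ are positive, and $\Pi(0)-\Pi({\bf Q})\propto|{\bf Q}|$ at small $Q$. The $T$ matrix is thus bounded by $C/|{\bf Q}|$, where $C$ denotes a constant that may change from line to line.

Put one atom on site $0$ and the other in any normalized state $\chi$. Then
\be
\big\langle(H^{(0)})^{-1}\big\rangle\le\mathcal G(0)+\int_{\bf Q}\frac{C}{|{\bf Q}|}\Big|\int_{\bf p}\frac{\chi({\bf p})}{\epsilon_{\bf p}+\epsilon_{{\bf Q}-{\bf p}}}\Big|^2 .
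\ee
By the Cauchy--Schwarz inequality the squared integral is at most $C/|{\bf Q}|$. The right side is therefore finite, uniformly in $\chi$. This is equivalent to $n_{0\sigma}\le CH^{(0)}$. The inequality remains true when the attraction is removed, as for atoms in different reservoirs, and when the states are restricted to a half lattice. The tunneling term is bounded below by $-t\sum_\sigma(n_{L0\sigma}+n_{R0\sigma})$. Hence $E_2=0$ for small $t$.

For the other direction, keep the attraction only on the site $L0$, which can only raise $E_2$. For $t<t_c$ this rank-one attraction binds if
\be
U\int_0^\infty P_\tau^2\,d\tau>1,\qquad P_\tau=\langle L0|e^{-\tau h}|L0\rangle .
\ee
Since $P_\tau$ increases with $t$, by monotone convergence it suffices to show that the integral diverges at $t_c$. Let $\nu$ be the spectral measure at site $0$ of the even-channel operator $h_0-t_c|0\rangle\langle0|$. Then $P_\tau\ge\frac12\int e^{-\tau E}d\nu(E)$, and the integral is at least $\frac14\iint d\nu\,d\nu'/(E+E')$. In both geometries $\mathcal G(0)-\mathcal G(-\kappa)\le C\sqrt\kappa$, so for small $\kappa$
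\be
\int\frac{d\nu(E)}{E+\kappa}=\frac1{1/\mathcal G(-\kappa)-t_c}\ge\frac{1}{C\sqrt\kappa}.
\label{eq:nu}
\ee
If the double integral were finite, Eq.~(\ref{eq:nu}) would make $\int d\nu/\sqrt E$ finite. Since $\sqrt\kappa/(E+\kappa)\le1/2\sqrt E$, dominated convergence would then give $\sqrt\kappa\int d\nu/(E+\kappa)\to0$. This contradicts Eq.~(\ref{eq:nu}), and Eq.~(\ref{eq:threshold}) follows.

\textit{Appendix B: No larger cluster binds first.}---For the homogeneous gas, stability with the energy of independent dimers was recently established in Ref.~\cite{Stability} using Lieb's spin-reflection positivity \cite{Lieb}. We need the corresponding bound in the presence of the contact, and we give a direct proof for any real symmetric $h$.

For a normalized $N$-atom state $\Psi$, define $\gamma_\sigma$ by $\langle f|\gamma_\sigma|f\rangle=\|c_\sigma(f)\Psi\|^2$, where $c_\sigma(f)$ annihilates the orbital $f$. For $\eta>0$ put $B_\sigma=(\gamma_\sigma+\eta)^{-1/2}$ and $f_\sigma=e^{-\tau B_\sigma}|x\rangle$. Integrating a total $\tau$ derivative gives
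\bea
c_{x\dn}c_{x\up}=\int_0^\infty d\tau\,\big[&&c_\dn(B_\dn f_\dn)\,c_\up(f_\up)\nonumber\\
&&+\,c_\dn(f_\dn)\,c_\up(B_\up f_\up)\big].
\eea
We have $\|c_\sigma(B_\sigma f)\Psi\|\le\|f\|$, and the operator norm of $c_\sigma(f)$ is $\|f\|$. After anticommuting the two factors in the first term, we obtain
\be
\|c_{x\dn}c_{x\up}\Psi\|\le2\int_0^\infty\|f_\up\|\,\|f_\dn\|\,d\tau .
\ee
Now $\int_0^\infty\|f_\sigma\|^2d\tau=\frac12\langle x|B_\sigma^{-1}|x\rangle$. The Cauchy--Schwarz inequality and the limit $\eta\to0$ give, with $S_\sigma=\gamma_\sigma^{1/2}$,
\be
\langle n_{x\up}n_{x\dn}\rangle\le(S_\up)_{xx}(S_\dn)_{xx}\le\tfrac12\sum_\sigma(S_\sigma)_{xx}^2 .
\ee
Consequently
\be
\langle H\rangle\ge\frac12\sum_\sigma\Big[2\,{\rm Tr}(hS_\sigma^2)-U\sum_x(S_\sigma)_{xx}^2\Big].
\ee
Because $h$ is real, the bracket is the energy of the two-atom wave function $(S_\sigma)_{xy}$, whose squared norm is ${\rm Tr}\,\gamma_\sigma=N_\sigma$. The bracket is therefore at least $N_\sigma E_2$, which proves Eq.~(\ref{eq:cluster}).

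\textit{Appendix C: The pair dimension at a wall.}---Boundary dimensions of resonant fermions have been studied in an $\epsilon$ expansion \cite{Gupta}. Here we bound $\Delta_\phi$ directly in three dimensions. It equals the ground-state energy of two resonant atoms in a harmonic trap centered on the wall, in oscillator units \cite{Werner,Nishida}. Let $x_{1,2}>0$ be the distances of the atoms from the wall, and put $u=(x_1+x_2)/\sqrt2$ and $w=(x_1-x_2)/\sqrt2$. The allowed region is $u>|w|$.

Enlarging the region to $u>0$ strictly lowers the energy and separates the problem. The center of mass then has energy $5/2$ and the relative motion has energy $1/2$. Hence $\Delta_\phi>3$.

Without the wall, the ground state is $\Psi_0=e^{-(r_1^2+r_2^2)/2}/|{\bf r}_1-{\bf r}_2|$, with energy $2$. The trial state $f\Psi_0$ has energy $2+\frac12\langle|\nabla f|^2\rangle/\langle f^2\rangle$, where the averages are taken with $\Psi_0^2$ over the allowed region. We choose $f=u^2-w^2$, so that $|\nabla f|^2=4(u^2+w^2)$.

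Write $|w|=y\xi$, with $\xi=|{\bf r}_1-{\bf r}_2|/\sqrt2$ and $0\le y\le1$. The weight is $e^{-u^2-\xi^2}du\,d\xi\,dy$. In polar coordinates for $(u,\xi)$, the angle runs from $0$ to $\theta={\rm arccot}\,y$. The radial integrals give $\Delta_\phi\le2+A_1/A_2$, where
\bea
A_1&=&\int_0^1\!dy\Big[\frac{1+y^2}{2}\,\theta+\frac{y(1-y^2)}{2(1+y^2)}\Big]\nonumber\\
&=&\frac{\pi+4\ln2-1}{6},\\
A_2&=&\int_0^1\!dy\Big[\frac{3-2y^2+3y^4}{8}\,\theta+\frac{3y(1-y^2)}{8}\Big]\nonumber\\
&=&\frac{11\pi+32\ln2+4}{120}.
\eea
Since $A_1/A_2<1.62$, Eq.~(\ref{eq:wall}) follows.

\end{document}
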